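\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\defi}[1]{\emph{#1}}

\title{A short proof of the Eberhard-like theorem\\ for pentagons and heptagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Georgakopoulos, Mohar and \v{S}\'amal proved that any finite list of face sizes can be completed, by pentagons and heptagons alone and in infinitely many ways, to the list of face sizes of a 3-connected cubic map of large face-width on any given closed surface. We give a short, self-contained proof. A single construction serves for all surfaces, orientable or not, and its only arithmetic is the fact that every integer from 8 on is a sum of threes and fives. The same construction shows that every sufficiently large number of pentagons can be attained.
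\end{abstract}

\section{Introduction}

If a cubic map on a closed surface $S$ has $p_k$ faces of size $k$ for each $k\ge3$, and no smaller faces, then Euler's formula gives
\begin{equation}\label{euler}
  \sum_{k\ge3}(6-k)\,p_k=6\chi(S).
\end{equation}
Not every solution of \eqref{euler} comes from a map. The equation says nothing about hexagons, however, and Eberhard showed that on the sphere a free supply of hexagons removes every obstacle.

\begin{theorem}[Eberhard \cite{Eb}]
Every finite sequence of non-negative integers $p_k$ $(k\ge3,\ k\ne6)$ with $\sum(6-k)p_k=12$ can be completed, by infinitely many choices of $p_6$, to the sequence of face numbers of a simple convex polyhedron.
\end{theorem}

The standard proof is Gr\"unbaum's \cite{Gru}, and Fisher \cite{Fi} bounded the number of hexagons needed. Jendrol' and Jucovi\v{c} extended the theorem to the torus \cite{JJ1} and to the other orientable surfaces \cite{JJ2}. The torus has one exceptional sequence, for which Izmestiev et al.\ \cite{IKRSS} found a geometric explanation.

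A pentagon and a heptagon together also contribute nothing to \eqref{euler}. DeVos, Georgakopoulos, Mohar and \v{S}\'amal showed that such pairs can take over the role of the hexagons, on every surface and with control of the face-width.

\begin{theorem}[{\cite[Theorem 1.2]{DGMS}}]\label{main}
Fix a closed surface $S$, a positive integer $w$, and non-negative integers $p_k$ for $3\le k\le r$, $k\ne5,7$. For infinitely many pairs $(p_5,p_7)$ there is a 3-connected cubic map on $S$, of face-width at least $w$, that has exactly $p_k$ faces of size $k$ for each $k\in\{3,\dots,r\}\cup\{5,7\}$ and no other faces.
\end{theorem}

Their proof assembles a sphere from triangular pieces called triarcs, whose side lengths are adjusted to satisfy congruences modulo 3 and 8. It then inserts gadgets for handles and crosscaps, and bounds the face-width by routing disjoint paths through the pieces. Later, Manecke \cite{Ma} treated general pairs of added face sizes, including 5 and 7. His method replaces each face of a map by a larger piece and takes the theorem of \cite{JJ2} as input. His results are stated for polyhedral maps on orientable surfaces, without a prescribed face-width.

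In this paper we prove Theorem~\ref{main} directly, with no appeal to an Eberhard-type theorem. We construct the dual triangulation, and everything rests on one count. Coning a polygon puts two triangles at each of its vertices, and an antiprism puts three. So a vertex that lies in one or two coned polygons and on one antiprism has degree $2+3=5$ or $2+2+3=7$, whatever the sizes of the polygons.

Two features of the proof have precedents. Closing a gap by a ring of pentagons and heptagons is the last step of the spherical construction in \cite{DGMS}, and starting from a map on $S$ and substituting pieces into it is the scheme of \cite{Ma}. Coning, antiprisms and the thickening of an embedded graph are classical operations.

Section~\ref{defs} describes the building blocks and Section~\ref{proof} proves the theorem. In Section~\ref{other} we strengthen ``infinitely many'' to ``all sufficiently large''.

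\section{Definitions}\label{defs}

Surfaces are connected, and need not be orientable. A \defi{map} is a graph with a 2-cell embedding in a closed surface $S$. A cycle is \defi{contractible} if it bounds a disc in $S$. The \defi{face-width} of a map is the least number of faces whose boundaries together contain a non-contractible cycle; on the sphere it is infinite. For the standard facts about surfaces used below, see \cite{MT}.

A \defi{triangulation} is a map with triangular faces whose graph has no loops or parallel edges and has minimum degree at least 3. Its dual is a cubic map with a face of size $k$ for each vertex of degree $k$. This dual is 3-connected. Indeed, it has no loops or parallel edges, since each edge lies in two distinct triangles and two triangles share at most one edge. If $X$ is a non-empty proper subset of the triangles, then the edges lying in exactly one member of $X$ form a non-empty graph with even degrees. That graph contains a cycle, and so has at least three edges. Thus the dual is 3-edge-connected, which for cubic graphs is equivalent to being 3-connected.

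A \defi{$k$-gon} in $S$, where $k\ge3$, is a closed disc whose boundary is divided by $k$ \defi{vertices} into $k$ \defi{sides}. A \defi{patch} is a finite set of polygons in $S$ such that
\begin{itemize}
\item any two of them are disjoint or intersect precisely in a common side;
\item no three of them have a common point.
\end{itemize}
A side is \defi{free} if it belongs to only one polygon. A vertex that lies in one polygon is incident with two free sides. A vertex that lies in two polygons is incident with their common side and with one free side of each. Hence the free sides form disjoint cycles, the \defi{boundary cycles}, and every vertex lies on exactly one of them. A \defi{hole} of the patch is the closure of a component of the part of $S$ that it leaves uncovered.

The first lemma turns a patch into a triangulation; see Figure~\ref{blocks}.

\begin{lemma}\label{ring}
Let $\mathcal P$ be a patch in $S$. Suppose that every hole is an annulus bounded by two boundary cycles of equal length, and that no polygon meets both of these cycles. Then $S$ has a triangulation $T$ such that
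\begin{enumerate}[\rm(i)]
\item every triangle of $T$ lies in a polygon or in a hole of $\mathcal P$;
\item $T$ has one vertex of degree $k$ inside each $k$-gon of $\mathcal P$, and all its other vertices have degree $5$ or $7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep all vertices and sides of $\mathcal P$. \defi{Cone} each polygon, that is, add a vertex in its interior and join it to all vertices of the polygon. In each hole, label the two boundary cycles $x_1\dots x_n$ and $y_1\dots y_n$ in the same direction around the annulus, and draw the \defi{antiprism} edges $x_iy_i$ and $x_iy_{i+1}$, with indices modulo $n$. All faces are now triangles.

No two edges are parallel. Two sides with the same ends coincide, by the definition of a patch. Each vertex of $\mathcal P$ lies on only one hole, and an antiprism edge joins two vertices that have no polygon in common.

The vertex added in a $k$-gon has degree $k$. A vertex of $\mathcal P$ lies in two triangles of each polygon containing it, and in three triangles of its hole. Its degree is therefore $2+3$ or $2+2+3$.
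\end{proof}

For example, two disjoint pentagons on the sphere yield the icosahedron.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,line join=round]
\draw[thick,fill=black!22] (0,0)--(1.4,0)--(1.4,1.2)--(0,1.2)--cycle;
\draw[thick,fill=black!8] (1.4,0)--(3,0)--(3,1.2)--(2.2,1.7)--(1.4,1.2)--cycle;
\draw[thick,fill=black!8] (3,0)--(3.7,-.5)--(4.6,-.3)--(5,.6)--(4.6,1.5)--(3.7,1.7)--(3,1.2)--cycle;
\foreach \p in {(0,0),(1.4,0),(1.4,1.2),(0,1.2)} \draw (.7,.6)--\p;
\foreach \p in {(1.4,0),(3,0),(3,1.2),(2.2,1.7),(1.4,1.2)} \draw (2.2,.75)--\p;
\foreach \p in {(3,0),(3.7,-.5),(4.6,-.3),(5,.6),(4.6,1.5),(3.7,1.7),(3,1.2)} \draw (4,.6)--\p;
\foreach \p in {(0,0),(0,1.2),(2.2,1.7),(3.7,-.5),(4.6,-.3),(5,.6),(4.6,1.5),(3.7,1.7)}
  \draw[fill=white] \p circle (2.4pt);
\foreach \p in {(1.4,0),(1.4,1.2),(3,0),(3,1.2)} \fill \p circle (2.6pt);
\begin{scope}[shift={(7,.1)}]
\draw[thick] (-.8,0)--(3.8,0) (-.8,1)--(3.8,1);
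\foreach \i in {0,1,2,3} \draw (\i-.5,1)--(\i,0)--(\i+.5,1);
\node[below] at (1,0) {$x_i$};   \node[below] at (2,0) {$x_{i+1}$};
\node[above] at (.5,1) {$y_i$};  \node[above] at (1.5,1) {$y_{i+1}$};
\end{scope}
\end{tikzpicture}
\caption{\small Left: a chain of perimeter $4+3+5$, with its polygons coned. Right: part of an antiprism. Once an antiprism surrounds the chain, the white vertices have degree 5 and the black ones have degree 7.}
\label{blocks}
\end{figure}

A \defi{chain} is a patch whose union is a disc and whose polygons can be ordered so that each meets only its predecessor and its successor. Its \defi{perimeter} is the length of its boundary cycle.

\begin{lemma}\label{chain}
If $k\ge3$ and $\ell\ge k+8$, then the interior of any disc contains a chain of perimeter $\ell$ that consists of one $k$-gon followed by pentagons and heptagons.
\end{lemma}

\begin{proof}
The numbers $8$, $9$ and $10$ are sums of threes and fives, and hence so is every larger integer. Write $\ell-k=3a+5b$ with integers $a,b\ge0$. Draw a $k$-gon, and attach $a$ pentagons and $b$ heptagons one at a time, each along a side of the latest polygon that is disjoint from all earlier polygons. Such a side exists because every side of a pentagon or heptagon is disjoint from some other side. Each pentagon adds 3 to the perimeter and each heptagon adds 5.
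\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The plan is to thicken a fine cubic map on $S$ into a patch of pentagons and heptagons, to put a chain of matching perimeter into each hole, and to apply Lemma~\ref{ring}. The prescribed polygons will be first members of chains.

\begin{proof}[Proof of Theorem~\ref{main}]
By appending zeros to the sequence we may assume that $r\ge7$. Fix a metric on $S$. Since $S$ is compact and covered by open discs, Lebesgue's covering lemma gives an $\varepsilon>0$ such that every set of diameter less than $\varepsilon$ lies in an open disc. By the Jordan--Sch\"onflies theorem, every cycle of diameter less than $\varepsilon$ is then contractible.

Subdivide a triangulation of $S$ barycentrically until we reach a triangulation $T_0$ that has at least $\sum_{k\ne5,7}p_k$ vertices and whose triangles have diameter less than $\varepsilon/(4w)$. Call a set \defi{small} if it lies in the union of the triangles at one vertex of $T_0$. Small sets have diameter less than $\varepsilon/(2w)$.

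\paragraph{The frame.}
Let $G$ be the cubic map dual to $T_0$, drawn in the usual way. Thicken each vertex of $G$ to a disc inside its triangle, and each edge of $G$ to a narrow strip inside the two triangles that it joins. The strips are pairwise disjoint, and each disc meets three of them, in three disjoint arcs. Make each disc a heptagon by taking as vertices the six ends of these arcs and one further boundary point outside the arcs. Choose an integer $m\ge r$ and cut each strip crosswise into $m$ quadrilaterals. Make each quadrilateral a pentagon by adding a vertex on one of its two free sides. We call the resulting patch the \defi{frame}; see Figure~\ref{frame}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,line join=round]
\draw[fill=black!22] (-30:.7)--(30:.7)--(60:.76)--(90:.7)--(150:.7)--(210:.7)--(270:.7)--cycle;
\fill (60:.76) circle (1.6pt);
\foreach \t in {0,120,240}{
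 \begin{scope}[rotate=\t]
  \foreach \x in {.606,1.406}{
   \begin{scope}[shift={(\x,0)}]
    \draw[fill=black!8] (0,-.35)--(.8,-.35)--(.8,.35)--(.4,.5)--(0,.35)--cycle;
    \foreach \p in {(0,-.35),(.8,-.35),(.8,.35),(.4,.5),(0,.35)} \fill \p circle (1.6pt);
   \end{scope}}
  \draw[dotted,thick] (2.206,-.35)--(2.8,-.35) (2.206,.35)--(2.8,.35);
 \end{scope}}
\foreach \t in {60,180,300} \node at (\t:1.9) {\small hole};
\end{tikzpicture}
\caption{\small The frame near a vertex of $G$.}
\label{frame}
\end{figure}

The frame has one hole $D$ in each face of $G$, and this hole is a closed disc. All polygons and all holes of the frame are small. The cycle bounding $D$ runs along at least three strips, so its length $\ell(D)$ satisfies
\[
  \ell(D)\ge 3m\ge r+8 .
\]

\paragraph{Filling the holes.}
There are as many holes as $T_0$ has vertices. We can therefore give each hole $D$ a label $k(D)\le r$ so that each $k\ne5,7$ is used exactly $p_k$ times and the remaining holes have label 5. By Lemma~\ref{chain}, we can draw in the interior of $D$ a chain of perimeter $\ell(D)$ consisting of a $k(D)$-gon followed by pentagons and heptagons.

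The frame and the chains together form a patch. Each of its holes is an annulus between a boundary cycle of the frame and the equally long boundary cycle of a chain, and no polygon meets both cycles. Let $T$ be the triangulation given by Lemma~\ref{ring}, and let $M$ be its dual. Then $M$ is a 3-connected cubic map on $S$. By (ii), it has exactly $p_k$ faces of size $k$ for $3\le k\le r$, $k\ne5,7$, and all its other faces are pentagons and heptagons.

\paragraph{Face-width.}
By (i), every triangle of $T$ is small. Each closed face of $M$ lies in the union of the triangles at one vertex of $T$, so it has diameter less than $\varepsilon/w$. A cycle is connected, so if it is covered by fewer than $w$ closed faces, then its diameter is at most the sum of theirs. This sum is less than $\varepsilon$, so the cycle is contractible. Thus $M$ has face-width at least $w$.

\medskip
Finally, each pentagon of the frame gives a pentagonal face of $M$, so $M$ has at least $m$ pentagons. Since $m\ge r$ was arbitrary, we obtain infinitely many pairs $(p_5,p_7)$.
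\end{proof}

\section{Other numbers of pentagons and heptagons}\label{other}

Following \cite{DGMS}, call a sequence $p=(p_3,\dots,p_r)$ of non-negative integers \defi{plausible} for $S$ if it satisfies \eqref{euler}. Theorem~3.1 of that paper says that if $p$ is plausible for the sphere, then $p+n\cdot(0,0,1,0,1)$ is the sequence of face numbers of a cubic map for infinitely many $n$. The freedom left in Lemma~\ref{chain} gives more.

\begin{theorem}\label{all}
Let $p$ be plausible for a closed surface $S$, and let $w$ be a positive integer. For every sufficiently large $n$, the sequence $p+n\cdot(0,0,1,0,1)$ is the sequence of face numbers of a 3-connected cubic map on $S$ of face-width at least $w$.
\end{theorem}

\begin{proof}
Run the construction of Section~\ref{proof} with $T_0$ and the labels $k(D)$ fixed. Terms $O(1)$ below are bounded independently of $m$. The face numbers of $M$ satisfy \eqref{euler} and agree with $p$ for $k\ne5,7$. So they equal $p+n\cdot(0,0,1,0,1)$ for some integer $n$, and $M$ has $2n+\sum_k p_k$ faces.

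Let $G$ have $v$ vertices and $e$ edges. The frame has $v+me$ polygons and $L=4v+3me$ vertices. The chains have $L$ vertices in total; let $c$ be their total number of polygons. Counting the vertices of $T$ gives
\[
  2n+\sum_k p_k=v+me+2L+c=7me+9v+c .
\]

In each hole, start from a representation $\ell(D)-k(D)=3a+5b$ with $a\le4$. Then $c=L/5+O(1)$. Replacing three heptagons of a chain by five pentagons preserves its perimeter and increases $c$ by 2, so it increases $n$ by 1. We can repeat this until $b\le2$ in every hole, at which point $c=L/3+O(1)$. Hence, for a given $m$, we attain every integer $n$ in an interval from $\frac{19}{5}me+O(1)$ to $4me+O(1)$. For large $m$, the intervals for $m$ and $m+1$ overlap, so together they contain all sufficiently large integers.
\end{proof}

\section{Outlook}

The count in Lemma~\ref{ring} is specific to the sizes 5 and 7, and we do not address the question in \cite{DGMS} about adding multiples of an arbitrary sequence $q$ with $\sum(6-k)q_k=0$. For pentagons and heptagons, Theorem~\ref{all} leaves only finitely many values of $n$ undecided, but the construction makes no attempt to be economical. It would be good to have a counterpart of Fisher's bound \cite{Fi}.

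\begin{problem}
Given $S$, $w$ and a plausible sequence $p$, how large is the least $n_0$ such that the conclusion of Theorem~\ref{all} holds for all $n\ge n_0$?
\end{problem}

\end{document}
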